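\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\La}{{\textstyle\bigwedge}}

\begin{document}

\title[Homogeneous bundles on quadrics]
{The least rank in which homogeneous vector bundles on quadrics have moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

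\begin{abstract}
We determine the least rank in which the smooth complex quadric $Q_n$
carries infinitely many indecomposable homogeneous vector bundles up to
twist. It is $n(n+2)$ for $n\ge5$, and it is $12$ and $16$ for $n=3$ and
$n=4$. We also find all families of this rank and prove that their
general members are stable.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{equivariant vector bundles} on a rational homogeneous variety
$G/P$ were described by Bondal--Kapranov \cite{BK} and Hille \cite{Hi} as
the representations of an infinite quiver with relations. For Hermitian
symmetric varieties, Ottaviani and Rubei \cite{OR} made the relations
explicit and studied the resulting moduli spaces. The irreducible
equivariant bundles form a discrete set, but their iterated extensions
can vary in families. This raises the question of the rank in which
families first occur.

On $\PP^n$, Ballico and Ellia \cite{BE} classified the homogeneous
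bundles of rank less than $2n$, and Hille found a family of rank $24$ on
$\PP^2$ (see \cite[Section 1]{MH}). Recently, Manivel and Hirschowitz
\cite{MH} proved that there are no families on $\PP^n$ in rank less than
$\binom n3$, constructed families of rank about $n^4/4$, and asked for
the exact threshold \cite[Problem A]{MH}. For quadrics we know of no
earlier determination of the threshold. The classification results in
small rank that we are aware of concern uniform bundles, in ranks that
are at most linear in the dimension \cite{KS,MOS}.

In this paper we solve the problem for the quadrics
$Q_n=\Spin(n+2)/P$, for every $n\ge3$. We do not treat projective
spaces. Let $w_n$ be the least dimension of a non-trivial representation
of $\Spin(n+2)$, so that
\[
w_3=w_4=4,\qquad w_n=n+2\quad\text{for } n\ge5 .
\]
We prove that \emph{moduli first occur in rank $nw_n$}. In this rank
there is one family for each non-trivial representation $W$ of dimension
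$w_n$, and it consists of deformations of $W\otimes\Omega(1)$, where
$\Omega$ is the cotangent bundle. Thus there are two families on $Q_4$,
three on $Q_6$, and one on every other quadric.

The proof runs as follows. We call a dimension vector \emph{critical} if
it is minimal among those which carry infinitely many isomorphism
classes. In Proposition \ref{Prop: reflection} we show that almost every
representation with a critical dimension vector satisfies an inequality
at each vertex of the quiver. The argument adapts the reflections of
Bernstein--Gelfand--Ponomarev \cite{BGP}, and Kac's use of dual
representations \cite{Kac}, to a vertex at which there are relations. It
rests on a theorem of Pyasetskii \cite{Py}. Finiteness was studied one
dimension vector at a time, for flag varieties and for posets, in
\cite{MWZ,DK}.

The inequality forces every vertex of the support to have at least two
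neighbours, counted with multiplicity. Together with the bound on the
rank, this leaves a short list of configurations. Those in Lemma
\ref{Lem: finite} are excluded by the relations, mostly by one that
comes from the Casimir operator. The others are the families mentioned
above (Theorem \ref{Thm: main}). Finally, in Theorem \ref{Thm: stable}
and Corollary \ref{Cor: homogeneous}, we prove that almost all members
of these families are stable, and that the threshold is unchanged when
the group action is forgotten.

\section{Equivariant bundles on quadrics}

\subsection{The quiver}

We work over $\C$. Let $n\ge3$, $k=\lfloor n/2\rfloor$,
$G=\Spin(n+2)$ and $K=\Spin(n)$, and write $Q_n=G/P$. We identify an
irreducible $K$-module with its highest weight
$\lambda=(\lambda_1,\dots,\lambda_k)$. It is a \emph{tensor} module if
the $\lambda_i$ are integers, and a \emph{spinor} module otherwise. Let
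$\one$ be the trivial module and $V=\C^n$ the vector representation.
Recall that $V\otimes\lambda$ is multiplicity free. Its summands are
the dominant weights among the $\lambda\pm\epsilon_i$, together with
$\lambda$ itself when $n$ is odd and $\lambda_k>0$. In particular
\begin{equation}\label{Eq: products}
V\otimes V=\one\oplus\La^2V\oplus S,\qquad
V\otimes\Sigma^\pm=\Sigma^\mp\oplus R^\pm .
\end{equation}
Here $S=(2,0,\dots,0)$, the $\Sigma^\pm$ are the half-spin modules, and
$R^\pm=\Sigma^\pm+\epsilon_1$. For odd $n$ there is one spin module and
the signs are to be ignored. We set
$\sigma=\dim\Sigma^\pm=2^{\lceil n/2\rceil-1}$, so that
$\dim R^\pm=(n-1)\sigma$ and
\[
w_n=\min\{n+2,\ 2\sigma\}.
\]
For $n\ge4$, the letter $A$ denotes an irreducible summand of $\La^2V$.
It is all of $\La^2V$ for $n\ge5$, while $\La^2V=A^+\oplus A^-$ for
$n=4$.

The irreducible modules over a Levi subgroup $L$ of $P$ are denoted by
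$\lambda_\ell$. The \emph{type} $\lambda$ is an irreducible $K$-module.
The \emph{level} $\ell$ is the weight of the connected centre, and lies
in $\Z$ for tensor types and in $\Z+\frac12$ for spinor types. (From now
on, a subscript on a module always denotes the level.) The nilradical of
the Lie algebra of $P$ is abelian and equals $V_1$.

Taking the fibre at the base point identifies $G$-equivariant vector
bundles on $Q_n$ with finite-dimensional $P$-modules. These are the
$L$-modules $M$ with an $L$-linear map $V_1\otimes M\to M$ by which the
vectors of $V$ act as commuting operators. The bundles $\Omega$ and
$\mathcal O(-1)$ correspond to $V_1$ and $\one_1$. Hence twisting by a
line bundle shifts all levels by an integer, and the bundle attached to
$\lambda_\ell$ has first Chern class
$-\ell\dim\lambda\cdot c_1(\mathcal O(1))$.

Let $\mathcal Q$ be the quiver with vertices $\lambda_\ell$ and with one
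arrow $\lambda_\ell\to\mu_{\ell+1}$ for each summand $\mu$ of
$V\otimes\lambda$. An $L$-linear map $V_1\otimes M\to M$ amounts to a
representation of $\mathcal Q$ on the spaces $M_v=\Hom_L(v,M)$. The
paths from $\lambda_\ell$ to $\nu_{\ell+2}$ form a basis of
$\Hom_K(\nu,V\otimes V\otimes\lambda)$. The vectors of $V$ commute if
and only if all elements of the subspaces
\[
\Hom_K(\nu,\La^2V\otimes\lambda)\subset\Hom_K(\nu,V\otimes V\otimes\lambda)
\]
act by zero. We call these elements \emph{relations}, and by a
\emph{module} we mean a finite-dimensional representation of
$\mathcal Q$ that satisfies them. Modules are thus the same as
equivariant bundles \cite{BK,Hi,OR}.

For a dimension vector $d=(d_v)$ we set
\[
|d|=\sum_vd_v,\qquad \rk d=\sum_vd_v\dim v .
\]
The second number is the rank of the bundle. We call $d$ \emph{thin} if
all $d_v\le1$. The \emph{mass} of a set of vertices is the sum of the
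$d_v$ over this set. Two vertices are \emph{neighbours} if they are
joined by an arrow in either direction.

\subsection{Relations and dimensions}

We need only a few of the relations. The first one below is the
analogue of the standard Weitzenb\"ock formula (compare \cite{SW}). Let
$c(\lambda)$ be the eigenvalue of the Casimir operator on $\lambda$,
normalized by $c(V)=n-1$.

\begin{Lem}\label{Lem: relations}\
\begin{enumerate}[\rm(i)]
\item For a suitable non-zero multiple $p_\mu$ of each path
$\lambda_\ell\to\mu_{\ell+1}\to\lambda_{\ell+2}$, the sum
\[
\sum_\mu\bigl(c(\mu)-c(\lambda)-c(V)\bigr)\,p_\mu
\]
is a relation. All its coefficients are non-zero if $\lambda=V$ or
$\lambda=\Sigma^\pm$. The coefficient of $p_V$ is non-zero if
$\lambda\ne\one$.
\item If $n=4$, there are two relations from $V_\ell$ to $V_{\ell+2}$
which remain linearly independent when the path through $S_{\ell+1}$ is
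omitted.
\item If $n\ge4$, the paths $\one\to V\to A$ and $A\to V\to\one$ are
relations.
\item There are non-zero relations from $\Sigma^\pm_\ell$ to
$R^\mp_{\ell+2}$ and from $R^\mp_\ell$ to $\Sigma^\pm_{\ell+2}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $(v_a)$ be an orthonormal basis of $V$. There is an isomorphism
\[
\End_K(V\otimes\lambda)\to\Hom_K(\lambda,V\otimes V\otimes\lambda),\qquad
\phi\mapsto\Bigl(m\mapsto\sum_av_a\otimes\phi(v_a\otimes m)\Bigr).
\]
It sends the projection onto $\mu$ to a non-zero multiple $p_\mu$ of the
path through $\mu$. Let $C=\sum_jY_j\otimes Y^j$, where $(Y_j)$ and
$(Y^j)$ are dual bases of $\mathfrak{so}(V)$. Since the $Y_j$ are
skew-symmetric, the image of $C$ lies in
$\Hom_K(\lambda,\La^2V\otimes\lambda)$. On the summand $\mu$, the
operator $C$ is the scalar $\frac12(c(\mu)-c(\lambda)-c(V))$. This gives
the relation. For $\lambda=V$, the scalars on $\one$, $\La^2V$, $S$ are
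$1-n$, $-1$, $1$. For $\lambda=\Sigma^\pm$, the scalars on $\Sigma^\mp$
and $R^\pm$ are $\frac{1-n}2$ and $\frac12$. The scalar on $\mu=V$ is
$-\frac12c(\lambda)$.

(ii) The same argument applies to each simple ideal of
$\mathfrak{so}_4$. The eigenvalues of the two operators on $\one$,
$A^+$, $A^-$ are $\frac12(-3,1,-3)$ and $\frac12(-3,-3,1)$.

(iii) The module $A$ occurs once in $V\otimes V$, and it lies in
$\La^2V$.

(iv) The module $R^\mp$ is a summand of $\La^2V\otimes\Sigma^\pm$, and
$\La^2V$ is self-dual.
\end{proof}

\begin{Lem}\label{Lem: dimensions}\
\begin{enumerate}[\rm(i)]
\item A spinor module other than $\Sigma^\pm$ has dimension at least
$(n-1)\sigma$, except for the modules $(\frac32,\pm\frac32)$ of
dimension $4$ when $n=4$.
\item If $n\ge7$, a tensor module other than $\one$ and $V$ has
dimension at least $\binom n2$.
\item If $n=5$, a tensor module other than $\one,V,A,S$ has dimension at
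least $30$.
\item If $n=6$, a tensor module other than $\one,V,A,S$ and the modules
$T^\pm=(1,1,\pm1)$ of dimension $10$ has dimension at least $35$.
\end{enumerate}
\end{Lem}

\begin{proof}
By Weyl's formula, adding a dominant weight does not decrease the
dimension. We may assume that the last coordinate of the weight is
non-negative.

(i) It suffices to consider the weights
$\Sigma^++\epsilon_1+\dots+\epsilon_j$ with $1\le j\le k$. Their
dimensions are $\sigma\bigl(\binom nj-\binom n{j-1}\bigr)$. The second
factor is the degree of the character $(n-j,j)$ of the symmetric group,
so it is at least $n-1$ unless $n=4$. For $n=4$, the spinor modules have
dimension $ab$ with $a\not\equiv b \pmod 2$, and the assertion is clear.

(ii) It suffices to consider $S$ and the weights
$\epsilon_1+\dots+\epsilon_j$ with $2\le j\le k$. Their dimensions are
$\binom{n+1}2-1$ and $\binom nj$, the latter being halved if $n=2j$.

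(iii) The weights $(3,0)$, $(2,1)$, $(2,2)$ have dimensions $30$, $35$,
$35$.

(iv) The weights $(3,0,0)$, $(2,1,0)$, $(2,2,0)$, $(2,1,1)$, $(2,2,1)$,
$(2,2,2)$ have dimensions $50$, $64$, $84$, $45$, $70$, $35$.
\end{proof}

\section{Critical dimension vectors}

\subsection{The reflection inequality}

\begin{Def}
A dimension vector $d$ has \emph{infinite type} if there are infinitely
many isomorphism classes of modules with dimension vector $d$. It is
\emph{critical} if it is minimal with this property for the
componentwise order.
\end{Def}

Let $M$ be a module and $v$ a vertex. A relation
$\sum_uc_u\,(t\to u\to v)$ ending at $v$ defines the map
\[
M_t\to\bigoplus_{u\to v}M_u,\qquad m\mapsto\bigl(c_uM_{t\to u}(m)\bigr)_u .
\]
Let $I_v(M)$ be the quotient of $\bigoplus_{u\to v}M_u$ by the images of
all these maps. Dually, let $O_v(M)\subset\bigoplus_{v\to u}M_u$ consist
of the $(m_u)$ with $\sum_uc_uM_{u\to t}(m_u)=0$ for every relation
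$\sum_uc_u\,(v\to u\to t)$ starting at $v$. These spaces do not depend
on the arrows at $v$, and those arrows induce maps
\[
I_v(M)\xrightarrow{\ f\ }M_v\xrightarrow{\ g\ }O_v(M).
\]

We shall use the following theorem of Pyasetskii \cite{Py}: if a
connected linear algebraic group acts linearly on a finite-dimensional
vector space with finitely many orbits, then it has finitely many orbits
on the dual space.

\begin{Prop}\label{Prop: reflection}
Let $d$ be critical. Apart from finitely many isomorphism classes, every
module $M$ with dimension vector $d$ is indecomposable and satisfies
\begin{equation}\label{Eq: reflection}
2d_v\le\dim I_v(M)+\dim O_v(M)\qquad\text{for all vertices } v .
\end{equation}
\end{Prop}

\begin{proof}
By minimality, there are only finitely many decomposable modules with
dimension vector $d$. Fix $v$ in the support of $d$. We show that
\eqref{Eq: reflection} fails at $v$ for only finitely many
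indecomposable $M$.

Let $X$ be the datum consisting of the spaces $M_u$ for $u\ne v$, the
arrows between them, and the map $h=gf\colon I\to O$, where $I=I_v(M)$
and $O=O_v(M)$. The relations which neither start nor end at $v$ are
conditions on $X$. Hence every factorization of $h$ through a vector
space defines a module, which we call a \emph{completion} of $X$. Set
\[
Z=\ker h,\quad B=O/\im h,\quad z=\dim Z,\quad b=\dim B,\quad \rho=\rk h .
\]
A completion has no simple direct summand at $v$ if and only if
$\ker g\subset\im f$. Such a completion is isomorphic to the one with
middle space $(I/\ker f)\oplus D$, where $D$ is a complement of $\im h$
in $\im g$. It is therefore determined by the subspaces
$(\ker f)^\perp\subset Z^*$ and $\im g/\im h\subset B$, and every pair
of subspaces occurs. If they have dimensions $i$ and $j$, the middle
space has dimension $\rho+i+j$. Thus the isomorphism classes of these
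completions correspond to the orbits of $H=\operatorname{Aut}X$ on the
varieties
\[
Y_{i,j}=\Gr(i,Z^*)\times\Gr(j,B).
\]
The group $H$ is connected, being the group of units of the algebra
$\End X$.

Suppose that $M$ is indecomposable, corresponds to a point of $Y_{i,j}$,
and violates \eqref{Eq: reflection} at $v$. Since
$\dim I+\dim O=2\rho+z+b$, this means that
\begin{equation}\label{Eq: violation}
(z-i)+(b-j)<i+j .
\end{equation}
In particular $i+j>0$. The completion given by $Y_{0,0}$ then has a
smaller dimension vector than $d$, and it determines $X$. So only
finitely many $X$ occur, up to isomorphism.

Fix one of them. By \eqref{Eq: violation} and the minimality of $d$, the
group $H$ has finitely many orbits on $Y_{i',j'}$ whenever $i'\le z-i$
and $j'\le b-j$. Hence $H\times GL_{z-i}\times GL_{b-j}$ has finitely
many orbits on
\[
\Hom(\C^{z-i},Z^*)\oplus\Hom(\C^{b-j},B).
\]
By Pyasetskii's theorem, it has finitely many orbits on the dual space
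\[
\Hom(Z^*,\C^{z-i})\oplus\Hom(B,\C^{b-j}).
\]
Taking the kernels of pairs of surjective maps, we see that $H$ has
finitely many orbits on $Y_{i,j}$.
\end{proof}

Let $N(v)$ denote the mass of the set of neighbours of $v$.

\begin{Cor}\label{Cor: counting}
Let $d$ be critical.
\begin{enumerate}[\rm(i)]
\item The support of $d$ is connected, and $2d_v\le N(v)$ for all $v$.
\item We have $|d|\ge4$. If $|d|=4$, then $d$ is thin and its support is
a $4$-cycle.
\item If $v$ lies in the support and all its neighbours in the support
have dimension at least $m$, then $\rk d>\dim v+2m$.
\end{enumerate}
\end{Cor}

\begin{proof}
Assertion (i) follows from Proposition \ref{Prop: reflection}. Divide
the support into two classes according to the parity of level
differences. Neighbours lie in different classes, so both classes have
mass at least $2$ by (i). If both masses are $2$, then (i) shows that
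$d$ is thin and that each vertex is a neighbour of both vertices of the
other class. This proves (ii), and (iii) follows from (i) and (ii).
\end{proof}

A $4$-cycle in $\mathcal Q$ occupies two or three levels. In the second
case it consists of two paths with the same ends, and we call it a
\emph{square}. This is the case whenever two opposite vertices have the
same type.

\subsection{Configurations of finite type}

\begin{Lem}\label{Lem: finite}
A dimension vector $d$ is not critical in any of the following cases.
\begin{enumerate}[\rm(i)]
\item The support of $d$ is a path.
\item The vector $d$ is thin, its support consists of $s$ paths
$u\to m_j\to u'$, and the relations impose at least $s-1$ independent
linear conditions on these paths.
\item We have $n\ge4$, and the support consists of a vertex $V_\ell$ of
mass $2$ and four neighbours of mass $1$. Among them are
$\one_{\ell-1}$, $\one_{\ell+1}$ and a vertex of type $A$.
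\item We have $n\ge4$, and all vertices of the support have type $\one$
or $V$, except for one vertex of type $A$ or $S$.
\item All vertices of the support have type $\Sigma^\pm$, except for one
vertex of type $R^\pm$.
\end{enumerate}
\end{Lem}

\begin{proof}
Case (i) is Gabriel's theorem \cite{Ga} in type $A$.

In case (ii), the values of the $s$ paths form a vector in $\C^s$. A
module is determined up to isomorphism by the set of its non-zero arrows
and by this vector up to a scalar. By hypothesis, the vector lies on a
fixed line.

In case (iii), an indecomposable module is determined by four lines in a
plane, namely the images of the incoming arrows and the kernels of the
outgoing ones. By Lemma \ref{Lem: relations} (iii), two of these lines
coincide. There are finitely many triples of lines up to $GL_2$.

Suppose that $d$ is critical in case (iv) or (v). Its support is
connected, so it lies in a full subquiver of the form
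\[
\xymatrix@R=3ex@C=4ex{
\cdots\ar[r]&u_{-2}\ar[r]&u_{-1}\ar[r]\ar[dr]&u_0\ar[r]&u_1\ar[r]&u_2\ar[r]&\cdots\\
&&&u\ar[ur]
}
\]
where $u$ is the exceptional vertex. In case (iv), the vertex $u_j$ has
type $V$ for odd $j$ and type $\one$ for even $j$. In case (v), all
$u_j$ have type $\Sigma^\pm$. By Lemma \ref{Lem: relations} (i), the two
paths from $u_{-1}$ to $u_1$ satisfy a relation with two non-zero
coefficients, and the paths $u_{-3}\to u_{-2}\to u_{-1}$ and
$u_1\to u_2\to u_3$ act by zero.

Let $M$ be an indecomposable module with dimension vector $d$ which
satisfies \eqref{Eq: reflection}. A complement of the image of $M_{u_1}$
in $M_{u_2}$ forms, together with the $M_{u_j}$ for $j\ge3$, a direct
summand of $M$. Since $M_u\ne0$, this summand is zero. By the dual
argument, $M$ is supported on $u_{-2},u_{-1},u_0,u,u_1,u_2$. Denote its
dimensions at these vertices by $x,a,b,c,a',x'$.

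Let $F$ be the kernel of $M_{u_{-1}}\to M_{u_0}\oplus M_u$. Choose a
complement $F'$ of $F$ such that the image of $M_{u_{-2}}$ is the sum of
its intersections with $F$ and $F'$, and decompose $M_{u_{-2}}$
accordingly. This gives a direct summand of $M$ which is supported on
$\{u_{-2},u_{-1}\}$ and contains $F$. Hence $F=0$. Dually,
$M_{u_0}\oplus M_u\to M_{u_1}$ is surjective. The relation from
$u_{-1}$ to $u_1$ now yields
\[
\dim I_{u_1}(M)\le b+c-a,\qquad \dim O_{u_{-1}}(M)\le b+c-a' .
\]
Therefore \eqref{Eq: reflection} gives
\begin{gather*}
2a\le x+b+c-a',\qquad 2a'\le x'+b+c-a,\\
2x\le a,\qquad 2x'\le a',\qquad 2b\le a+a',\qquad 2c\le a+a' .
\end{gather*}
It follows that
\[
3(a+a')\le x+x'+2(b+c)\le\tfrac52(a+a').
\]
So $a=a'=0$ and $c=0$, which is a contradiction.
\end{proof}

We now describe the dimension vectors which will remain. For a
$G$-module $W$, let $\delta_W$ be the dimension vector of the bundle
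$W\otimes\Omega(1)$, whose fibre is $W\otimes V_0$. We have
$\rk\delta_W=n\dim W$. As an $L$-module, the vector representation of
$G$ is $\one_{-1}\oplus V_0\oplus\one_1$, and a (half-)spin
representation is $\Sigma^\pm_{-1/2}\oplus\Sigma^\mp_{1/2}$. Assume that
$n\ge5$ in the first case. By \eqref{Eq: products}, the vector
$\delta_W$ is thin in both cases, and its support is respectively
\begin{equation}\label{Eq: supports}
\vcenter{\xymatrix@R=2ex@C=5ex{
&\one_0\ar[dr]\\
V_{-1}\ar[ur]\ar[r]\ar[dr]&A_0\ar[r]&V_1\\
&S_0\ar[ur]
}}
\qquad\text{and}\qquad
\vcenter{\xymatrix@R=5ex@C=6ex{
\Sigma^\mp_{-1/2}\ar[r]\ar[dr]&\Sigma^\pm_{1/2}\\
R^\pm_{-1/2}\ar[r]\ar[ur]&R^\mp_{1/2}
}}
\end{equation}
The first quiver, with its relation, is the canonical algebra of type
$(2,2,2)$ of \cite{Ri}. The second has type $\tilde A_3$.

\begin{Lem}\label{Lem: families}
In both cases of \eqref{Eq: supports}, the variety of modules with
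dimension vector $\delta_W$ is irreducible. The modules in which all
arrows are non-zero are indecomposable, and their isomorphism classes
are parametrized by $\PP^1$ minus three points in the first case, and by
$\C^*$ in the second. The other modules fall into finitely many
isomorphism classes.
\end{Lem}

\begin{proof}
In the first case $V$ occurs once in $V\otimes A$. So the relation of
Lemma \ref{Lem: relations} (i) is the only one, and its three
coefficients are non-zero. It defines a quadric of rank $6$. A module is
determined by its non-zero arrows and by the values of the three paths
up to a scalar, and these values lie in a plane which is not a
coordinate plane. In the second case there are no relations, and a
module is determined by its non-zero arrows and by the alternating
product of the arrows around the cycle. Finally, a thin module whose
non-zero arrows connect the support is indecomposable.
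\end{proof}

\subsection{The classification}

Since the support of a critical vector is connected, its types are
either all spinor or all tensor. We treat the two cases in turn.
Dimension vectors are considered up to a shift of levels.

\begin{Prop}\label{Prop: spinor}
Let $d$ be critical, with spinor types and $\rk d\le2n\sigma$. Then
$d=\delta_W$ for a (half-)spin representation $W$ of $G$.
\end{Prop}

\begin{proof}
When $n=4$, the neighbours of $(\frac32,\pm\frac32)$ have dimension at
least $6$. As $4+2\cdot6=2n\sigma$, these types do not occur, by
Corollary \ref{Cor: counting} (iii). By Lemma \ref{Lem: dimensions} (i),
every vertex of the support which is not of type $\Sigma^\pm$ thus has
dimension at least $(n-1)\sigma$. Since $3(n-1)\ge2n$ and $|d|\ge4$,
these vertices have mass at most $2$.

A vertex whose type is neither $\Sigma^\pm$ nor $R^\pm$ has no neighbour
of type $\Sigma^\pm$. Together with its neighbours, it would contribute
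at least $3$ to this mass. Hence only the types $\Sigma^\pm$ and $R^\pm$
occur. By Lemma \ref{Lem: finite} (i) and (v), there are two vertices of
type $R^\pm$. The bound on the rank leaves mass at most $2$ for the
types $\Sigma^\pm$. So $|d|=4$, and $d$ is a thin $4$-cycle.

By \eqref{Eq: products}, the vertices $\Sigma^+_\ell$ and
$\Sigma^-_\ell$ have no common neighbour when $n$ is even, and a vertex
of type $\Sigma^\pm$ has only one neighbour of type $R^+$ or $R^-$ on
each adjacent level. If the cycle is a square, its ends therefore have
types $\Sigma^\pm$ and $R^\mp$, and it contains all paths between them.
This is excluded by Lemma \ref{Lem: relations} (iv) and Lemma
\ref{Lem: finite} (ii). So the cycle occupies two levels, and it is the
second quiver in \eqref{Eq: supports}.
\end{proof}

In the next two proofs, $\nu$ denotes the mass of the vertices of type
$V$.

\begin{Prop}\label{Prop: tensor}
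Let $n\ge5$, and let $d$ be critical, with tensor types and
$\rk d\le n(n+2)$. Then $d=\delta_W$ for the vector representation $W$
of $G$.
\end{Prop}

\begin{proof}
We first show that only the types $\one,V,A,S$ occur. A vertex of any
other type has no neighbour of type $\one$ or $V$. We apply Corollary
\ref{Cor: counting} (iii) and Lemma \ref{Lem: dimensions}. For $n\ge7$
such a vertex would give $\rk d>3\binom n2\ge n(n+2)$, and for $n=5$ it
would give $\rk d>30+2\cdot10$. For $n=6$ it would give
$\rk d>35+2\cdot10$, unless it has type $T^\pm$.

Suppose that $n=6$ and that a type $T^\pm$ occurs. Its neighbours in the
support have type $A$ and dimension $15$. This vertex and neighbours of
mass $2$ contribute $40$ to the rank, and at most $8$ remains. Hence
$\nu\le1$, and then the type $\one$ does not occur, by Corollary
\ref{Cor: counting} (i). Thus $|d|=4$, and $d$ is a thin square with
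ends of type $A$ and with a middle vertex of type $V$. This is excluded
by Lemma \ref{Lem: relations} (i) and Lemma \ref{Lem: finite} (ii).

Call the vertices of types $A$ and $S$ \emph{quadratic}. Their
dimensions are $\binom n2$ and $\binom{n+1}2-1$. Every arrow in the
support has exactly one end of type $V$, except for the arrows $A\to A$
when $n=5$. If $\nu=0$, the support is therefore a path. So $\nu\ge1$.

Suppose that the quadratic vertices have mass at least $3$. Then
\[
\rk d\ge3\tbinom n2+n\ge n(n+2).
\]
Equality must hold, so $n=5$, $|d|=4$, and $d$ is a thin square with
ends of type $A$ and with a middle vertex of type $V$. This is excluded
as before. By Lemma \ref{Lem: finite} (i) and (iv), we conclude that the
support contains exactly two quadratic vertices, each of mass $1$.

The bound on the rank now gives $\nu\le3$. If $\nu=3$, both quadratic
vertices have type $A$ and the type $\one$ does not occur. By Corollary
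\ref{Cor: counting} (i), each vertex of type $V$ then has mass $1$ and
is a neighbour of both. There is at most one such vertex, which is a
contradiction. Hence $\nu\le2$.

Suppose that the two quadratic vertices are neighbours. Each of them
needs a further neighbour, of type $V$. So there are two vertices of
type $V$, of mass $1$, whose levels have different parities. Each of
these needs a neighbour of type $\one$. But every vertex $v$ of type
$\one$ has $N(v)\le1$, which is a contradiction.

Thus every vertex $v$ of the support which is not of type $V$ satisfies
$2d_v\le N(v)\le\nu\le2$. It follows that $\nu=2$, that $d_v=1$, and
that $v$ is a neighbour of every vertex of type $V$ in the support.
There are two cases.

\smallskip\noindent
(a) There is one vertex of type $V$, of mass $2$. It needs four
neighbours, namely the two quadratic vertices and both its neighbours of
type $\one$. The quadratic vertices are not both of type $S$, since the
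rank would then be $n(n+3)$. This is excluded by Lemma
\ref{Lem: finite} (iii).

\smallskip\noindent
(b) There are two vertices of type $V$. We may assume that they are
$V_{-1}$ and $V_1$. The other vertices are then $A_0$, $S_0$ and
possibly $\one_0$. By Lemma \ref{Lem: relations} (i) and Lemma
\ref{Lem: finite} (ii), the vertex $\one_0$ occurs. So the support is
the first quiver in \eqref{Eq: supports}.
\end{proof}

\begin{Prop}\label{Prop: small}
If $n=3$ or $n=4$, there is no critical vector $d$ with tensor types and
$\rk d\le4n$.
\end{Prop}

\begin{proof}
Suppose that $d$ is such a vector.

Let $n=4$. The tensor modules are the products $\C^a\otimes\C^b$ of
irreducible $SL_2$-modules with $a\equiv b\pmod2$, and an arrow changes
both $a$ and $b$ by $\pm1$. The vertices with $a$ and $b$ even have mass
at least $2$. If one of them is not of type $V$, it has dimension at
least $8$ and its neighbours have dimension at least $3$, so that
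$\rk d\ge8+4+2\cdot3>16$. Hence they all have type $V$, and $\nu\ge2$.
The other vertices have type $\one$ or $A^\pm$, because the type $S$
would give $\rk d\ge9+8$.

By Lemma \ref{Lem: finite} (i) and (iv), there are at least two vertices
of type $A^\pm$. The bound on the rank shows that there are exactly two,
and that $\nu=2$. We arrive at cases (a) and (b) of the preceding proof.
Case (a) is excluded by Lemma \ref{Lem: finite} (iii). In case (b), the
middle vertices are $A_0^+$, $A_0^-$ and possibly $\one_0$. This is
excluded by Lemma \ref{Lem: relations} (ii) and Lemma
\ref{Lem: finite} (ii).

Let $n=3$. The tensor modules have dimensions $1,3,5,\dots$, and an
arrow changes the dimension by at most $2$. There are no arrows
$\one\to\one$. A vertex of dimension at least $7$ would give
$\rk d>7+2\cdot5$. If the type $S$, of dimension $5$, occurs, then
$\rk d>5+2\cdot3$. In that case $\rk d=12$, and $d$ is a thin square
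with ends of type $V$. Such squares are excluded by Lemma
\ref{Lem: relations} (i) and Lemma \ref{Lem: finite} (ii).

So only the types $\one$ and $V$ occur. The type $\one$ does occur, by
Lemma \ref{Lem: finite} (i), and hence $\nu\le3$. By Corollary
\ref{Cor: counting} (i), each vertex of type $\one$ has mass at most
$1$. A vertex $v$ of type $V$ with $d_v\ge2$ would then have
$N(v)\le1+2<2d_v$. Thus $d$ is thin, and each vertex of type $\one$ in
the support has both its neighbours in the support. The lowest level is
therefore occupied by a single vertex, of type $V$, say $V_0$. It needs
the two neighbours $V_1$ and $\one_1$, and then $V_2$ occurs as well. As
$\nu\le3$, there are no further vertices. So $d$ is again a thin square
with ends of type $V$, which has been excluded.
\end{proof}

These three propositions yield our main theorem.

\begin{Thm}\label{Thm: main}
Let $n\ge3$, and consider $\Spin(n+2)$-equivariant vector bundles on
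$Q_n$ up to isomorphism and twist by line bundles.
\begin{enumerate}[\rm(i)]
\item There are only finitely many indecomposable bundles of rank less
than $nw_n$.
\item There are infinitely many indecomposable bundles of rank $nw_n$.
All but finitely many of them belong to the one-parameter families of
Lemma \ref{Lem: families}, where $W$ runs over the non-trivial
representations of dimension $w_n$.
\end{enumerate}
\end{Thm}

\begin{proof}
An indecomposable module has connected support, and $K$ has finitely
many irreducible modules of bounded dimension. Hence the indecomposable
modules of rank at most $nw_n$ have finitely many dimension vectors, up
to a shift of levels.

Suppose that one of these vectors $d$ has infinite type, and let
$d'\le d$ be critical. We have $\rk d'\le nw_n=\min\{n(n+2),2n\sigma\}$.
By Propositions \ref{Prop: spinor}, \ref{Prop: tensor} and
\ref{Prop: small}, the vector $d'$ is a shift of one of the vectors
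$\delta_W$ in \eqref{Eq: supports}. Then
\[
nw_n\le n\dim W=\rk d'\le\rk d\le nw_n ,
\]
so that $d=d'$ and $\dim W=w_n$. This proves (i).

Every non-trivial $G$-module of dimension $w_n$ is the vector
representation with $n\ge5$, or a (half-)spin representation with
$n\in\{3,4,6\}$. Assertion (ii) now follows from Lemma
\ref{Lem: families}.
\end{proof}

\section{Stable bundles and homogeneous bundles}

In this section we forget the action of $G$. A vector bundle $E$ on
$Q_n$ is \emph{homogeneous} if $g^*E\simeq E$ for all $g\in G$. Since
$G$ is semisimple and simply connected, every homogeneous bundle admits
a $G$-equivariant structure (see \cite[Section 2.1]{MH}). Stability
means slope stability. The middle part of the next proof is the argument
of Ramanan \cite{Ra} and Rohmfeld \cite{Ro}.

\begin{Thm}\label{Thm: stable}
In each family of Theorem \ref{Thm: main} {\rm(ii)}, all but finitely
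many members are stable. Distinct stable members are not isomorphic as
vector bundles.
\end{Thm}

\begin{proof}
Let $E$ be a member of such a family, so that all arrows in
\eqref{Eq: supports} are non-zero. The slope of an equivariant bundle is
a negative multiple of the average level of its fibre. Hence $E$ has
slope $0$.

We claim that every proper non-zero submodule has positive average
level. In the first quiver, such a submodule contains $V_1$ and does not
contain $V_{-1}$. In the second quiver, it either lies in level
$\frac12$, or it contains all of level $\frac12$ and only one vertex of
level $-\frac12$. This proves the claim. A $G$-invariant coherent
subsheaf of $E$ is an equivariant subbundle. So every proper non-zero
invariant subsheaf has negative slope. The Harder--Narasimhan filtration
is invariant, and therefore $E$ is semistable.

Let $F\subset E$ be a non-zero saturated subsheaf of slope $0$ and of
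least rank. It is stable and reflexive. The sum of its translates is an
invariant subsheaf of slope $0$, hence equals $E$. By stability, a
translate of $F$ either lies in a given saturated subsheaf of slope $0$
or meets it trivially. We can thus choose translates such that
$g_1F\oplus\dots\oplus g_sF\to E$ is injective and generically
bijective. Both sheaves are reflexive of slope $0$, so this map is an
isomorphism. In particular $F$ is locally free, and each translate of
$F$ is isomorphic to one of the $g_iF$. The group $G$ is generated by
unipotent subgroups, so it has no proper subgroup of finite index. Hence
$F$ is homogeneous.

Choose an equivariant structure on $F$. The evaluation map
\[
\Hom(F,E)\otimes F\to E
\]
is an equivariant isomorphism. If $E$ is not stable, then $F$ is an
indecomposable equivariant bundle of slope $0$ and of rank less than
$nw_n$. By Theorem \ref{Thm: main} (i), there are finitely many such
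bundles. There are also finitely many $G$-modules of dimension at most
$nw_n$. So only finitely many members $E$ are not stable.

Finally, if two stable members $E$ and $E'$ are isomorphic as vector
bundles, then $\Hom(E,E')$ is a one-dimensional $G$-module. It is
trivial, so the isomorphism is equivariant and $E$, $E'$ are the same
member of the family.
\end{proof}

An indecomposable homogeneous bundle is indecomposable as an equivariant
bundle, for any equivariant structure. Theorems \ref{Thm: main} and
\ref{Thm: stable} therefore have the following consequence.

\begin{Cor}\label{Cor: homogeneous}
The least rank in which $Q_n$ carries infinitely many indecomposable
homogeneous vector bundles, up to isomorphism and twist, is $12$ for
$n=3$, $16$ for $n=4$, and $n(n+2)$ for $n\ge5$. The same holds for
stable homogeneous bundles.
\end{Cor}

\end{document}
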